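\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf1}
\title{Tur\'an sign patterns for inverse Kazhdan--Lusztig polynomials:\\ a short proof by block deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Badalov disproved the Gao--Xie log-concavity conjecture in a strong form.
Over every finite field, a simple $3$-connected matroid can have an inverse
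Kazhdan--Lusztig polynomial of any degree $K\ge3$, with positive and strictly
decreasing coefficients, that violates the Tur\'an inequality at exactly a
given nonempty subset of $\{2,\ldots,K-1\}$. The violating ratios can be made
to tend to zero together. We give a short proof from the defining recursion.
It deletes from a projective geometry a family of subspaces, any four of
which are independent. Up to a geometric progression and a bounded factor,
the $j$th coefficient is then the number of deleted $j$-subspaces, and these
numbers can be chosen in advance. The construction works in every rank
$R\ge32K^2$, a range that contains all the ranks in Badalov's theorem.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 05B35, 05A20.
\quad\textbf{Keywords:} inverse Kazhdan--Lusztig polynomial; representable
matroid; Tur\'an inequality; twisted cubic.

\section{Introduction}
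A conjecture of Gao and Xie \cite[Conjecture 4.2]{GX} predicted that the
inverse Kazhdan--Lusztig polynomial $Q_M(t)=\sum_jc_jt^j$ of a matroid has
log-concave coefficients. When these coefficients are positive, set
\[
 \Delta_j=c_j^2-c_{j-1}c_{j+1},\qquad
 \rho_j=\frac{c_j^2}{c_{j-1}c_{j+1}}\qquad(1\le j<\deg Q_M).
\]
Badalov \cite[Theorem C]{Bad} showed that $\{j:\Delta_j<0\}$ can be any
nonempty finite subset of $\{2,3,\ldots\}$, even for simple $3$-connected
matroids over a given finite field. We reprove this with a different explicit
family. Every conclusion of the theorem is retained, and the required rank is
smaller.

A small case shows the construction. View $V=\F_{64}^4$ as a binary space of
dimension $24$, and let $v_\alpha=(1,\alpha,\alpha^2,\alpha^3)$ for
$\alpha\in\F_{64}$. From the nonzero vectors of $V$, remove a
three-dimensional binary subspace of $\F_{64}v_0$ and the $63$ vectors
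$v_\alpha$ with $\alpha\ne0$. The numbers of deleted subspaces of dimensions
$1,2,3$ are $70,7,1$, and $7^2<70\cdot1$. The remaining matroid inherits this
failure of log-concavity: it has $\rho_2=0.816\ldots$
(Remark~\ref{rem:example}).

\subsection{Block deletion, magnitudes and exact patterns}
Let $V$ be a vector space over $\F_q$, with set of projective points
$\PP(V)$. Write $g(a,b)$ for the number of $b$-subspaces of $\F_q^a$, and put
$u_a=q^{\binom a2}$. A \emph{block family} is a set of nonzero subspaces of
$V$, called \emph{blocks}, such that the sum of any four or fewer distinct
blocks is direct. The first theorem computes $Q$ after all blocks are deleted.

\begin{theoremA}[Block deletion]
Let $K\ge1$ and $R=\dim V>2K$. Take a block family in $V$ whose blocks have
dimension at most $K$, and let $M$ be the matroid on the points lying in no
block. Put $e_0=1$ and $e_j=\sum_Wg(\dim W,j)$ for $j\ge1$, where $W$ runs over
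the blocks. If $q=2$, let $\nu$ be the number of unordered pairs of points in
different blocks; otherwise let $\nu=0$. Then $\rk M=R$, $\deg Q_M\le K$, and
for $0\le j\le K$,
\begin{equation}\label{eq:formula}
 c_j=e_ju_{R-2j}\,g(R-j-1,j)
 +\sum_{b=j+1}^K(-1)^{b+j}e_bu_{R-b-j}\,g(R-b,j)
 -\ind_{j=1}\,\nu u_{R-2}.
\end{equation}
\end{theoremA}

When few points are deleted, the first term dominates. Moreover, every rapidly
decreasing sequence of positive integers occurs as $e_1,\ldots,e_K$.

\begin{theoremB}[Prescribed magnitudes]
Let $q$ be a prime power, $K\ge3$ and $e_0=1$. Let $e_1,\ldots,e_K$ and $R$ be
positive integers with
\begin{equation}\label{eq:admissible}
 e_j\ge q^Ke_{j+1}\quad(1\le j<K),\qquad e_1\le q^{\lfloor R/4\rfloor}.
\end{equation}
There is an explicit simple, $3$-connected, $\F_q$-representable matroid $M$
of rank $R$, on $(q^R-1)/(q-1)-e_1$ elements, such that $\deg Q_M=K$,
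$c_0>c_1>\cdots>c_K>0$, and
\begin{equation}\label{eq:magnitude}
 \frac12<\frac{c_j}{e_j\,q^{\binom R2-jR}}<5\qquad(0\le j\le K).
\end{equation}
\end{theoremB}

The powers of $q$ cancel in $\rho_j$. Prescribing signs thus reduces to
choosing a sequence of integers, and we obtain the main theorem.

\begin{theoremC}[Exact patterns]
Let $q$ be a prime power, let $S$ be a nonempty finite subset of
$\{2,3,\ldots\}$, and let $K>\max S$. For every integer $R\ge32K^2$ there is an
explicit simple, $3$-connected, $\F_q$-representable matroid $M$ of rank $R$
with $\deg Q_M=K$ and $c_0>c_1>\cdots>c_K>0$, such that for $1\le j<K$,
\[
 \Delta_j<0\ \text{ if }j\in S,\qquad \Delta_j>0\ \text{ if }j\notin S.
\]
As $R\to\infty$, one has $\rho_j\to0$ for all $j\in S$ and $\rho_j\to\infty$
for all other $j$.
\end{theoremC}

The ranks in \cite[Theorem C]{Bad} are $K+n\bigl(1+\binom{|S|+2}{3}\bigr)$ with
$n\ge20K^2$. They all exceed $40K^2$ and tend to infinity with $n$. Restricting
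Theorem~C to these ranks therefore gives a family with every property asserted
there. For $S=\{2,\ldots,K-1\}$, the sufficient rank drops from order $K^5$ to
$32K^2$.

The proof has three steps. A count of linear maps shows that certain sums over
subspaces are palindromic. Independence of the blocks determines the upper
halves of these sums, and M\"obius inversion gives \eqref{eq:formula}. Finally,
we place the required number of blocks of each dimension along a twisted cubic.

\subsection{Relation to earlier work}
The closest work is \cite{Bad}, where a subspace and several affine charts are
deleted. Several ideas below come from that paper. The symmetry in
Lemma~\ref{lem:symmetry}, and its use with M\"obius inversion, appear in the
proof of \cite[Lemma 5.1]{Bad}. The telescoping sum in
Section~\ref{sec:blocks} appears in \cite[Section 7.2]{Bad}. Our affine
hyperplane and connectivity arguments adapt \cite[Lemmas 6.2 and 7.2]{Bad}. All
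of these steps are proved in full here, and no result of \cite{Bad} is assumed.

Cheng and Liu \cite[Theorem 1.1]{CL} had earlier shown that, under a smallness
condition, the Kazhdan--Lusztig polynomial $P$ of a projective deletion counts
the deleted subspaces. Estimate \eqref{eq:magnitude} is an approximate analogue
for $Q$. Our proof of Lemma~\ref{lem:symmetry} is a weighted form of the double
count in \cite[Remark 2.4]{CL}, which rests on the finite field method of Crapo
and Rota \cite[\S16]{CR}. It replaces the Kazhdan--Lusztig bases and deletion
maps of Braden, Ferroni, Matherne and Nepal \cite{BFMN} used in \cite{Bad}.
Obtaining independent subspaces from a twisted cubic over an extension field is
a standard device in finite geometry and coding theory.

The main simplification is the choice of deleted set. Charts produce subspaces
of many dimensions whose surviving points span only a hyperplane. In \cite{Bad}
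these are classified, counted and weighted by coefficients of $P$, with
interactions between charts over $\F_2$. For blocks, the only such subspaces
containing a surviving point are binary lines, which give the last term of
\eqref{eq:formula}. Blocks also let us set each $e_j$ separately, so that every
Tur\'an inequality holds or fails by a wide margin. The crude bound
\eqref{eq:magnitude} then replaces the Laurent expansions, comparisons of
leading constants and norm estimates of \cite[Section 7]{Bad}.

Section~\ref{sec:conventions} lists the inputs, and Section~\ref{sec:symmetry}
proves the symmetry. Sections~\ref{sec:blocks}, \ref{sec:magnitudes}
and~\ref{sec:patterns} prove Theorems A, B and C in turn.

\section{Conventions and standard inputs}\label{sec:conventions}
All matroids are loopless, and dimensions are vector dimensions. Let $L(M)$ be
the lattice of flats of $M$, with M\"obius function $\mu$. The contraction by a
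flat $G$ has characteristic polynomial
$\chi_{M/G}(t)=\sum_{G'\supseteq G}\mu(G,G')t^{\rk M-\rk G'}$.

Put $\widehat Q_M=(-1)^{\rk M}Q_M$. By definition \cite[Theorem 1.3]{GX},
$Q_M=1$ in rank zero, $\deg Q_M<\frac12\rk M$ in positive rank, and
\begin{equation}\label{eq:recursion}
 \widehat Q_M(t)=\sum_{G\in L(M)}t^{\rk G}\,\widehat Q_{M|G}(t^{-1})\,
 \chi_{M/G}(t).
\end{equation}
In rank one this gives $\widehat Q_M=-1$. We need nothing else from
Kazhdan--Lusztig theory.

In the subspace lattice, an interval of length $a$ has M\"obius value
$(-1)^au_a$ \cite[Section 3.10]{St}. We use the identities $g(a,b)=g(a,a-b)$ and
\begin{equation}\label{eq:pascal}
 g(a,b)=g(a-1,b)+q^{a-b}g(a-1,b-1)\qquad(a\ge1),
\end{equation}
where $g(a,b)=0$ unless $0\le b\le a$. For $0\le b\le a$ we also have
\begin{equation}\label{eq:gauss}
 1\le\frac{g(a,b)}{q^{b(a-b)}}
 =\prod_{i=1}^b\frac{1-q^{-(a-b+i)}}{1-q^{-i}}<4,
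\end{equation}
because $\prod_{i\ge1}(1-2^{-i})>\frac12\bigl(1-\sum_{i\ge2}2^{-i}\bigr)=\frac14$.

\section{A symmetry identity from linear maps}\label{sec:symmetry}
Let $M$ be the matroid on an arbitrary set $E\subseteq\PP(V)$. The \emph{trace}
of a subspace $T\le V$ is the flat $F(T)=E\cap\PP(T)$. Let $k(T)$ be its rank,
and define
\[
 h_T(t)=t^{\dim T-k(T)}\,\widehat Q_{M|F(T)}(t),\qquad
 H_U(t)=\sum_{T\le U}h_T(t).
\]

\begin{lemma}\label{lem:symmetry}
For every $U\le V$, one has $H_U(t)=t^{\dim U}H_U(t^{-1})$.
\end{lemma}
\begin{proof}
It suffices to check this at $t=q^s$ for all integers $s\ge1$. For $N\le V$ put
\[
 h_N^*(t)=t^{\dim N}h_N(t^{-1})=t^{k(N)}\,\widehat Q_{M|F(N)}(t^{-1}).
\]
Fix $T\le U$ and write $M_T=M|F(T)$. Each linear map $\varphi:T\to\F_q^s$
determines the flat $F(\ker\varphi)$ of $M_T$. This flat contains a given flat
$G$ of $M_T$ for exactly $t^{\dim T-\rk G}$ maps. By M\"obius inversion in
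$L(M_T)$, it equals $G$ for exactly $t^{\dim T-k(T)}\chi_{M_T/G}(t)$ maps. Thus
\eqref{eq:recursion} for $M_T$, multiplied by $t^{\dim T-k(T)}$, reads
\[
 h_T(t)=\sum_{\varphi:T\to\F_q^s}h^*_{\ker\varphi}(t).
\]
Sum over $T\le U$, and group the pairs $(T,\varphi)$ by $N=\ker\varphi$. Let
$a=\dim(U/N)$, and let $I_d$ be the number of injective linear maps
$\F_q^d\to\F_q^s$. The number of pairs with kernel $N$ is
\[
 \sum_dg(a,d)I_d=\sum_dg(a,a-d)I_d=t^a,
\]
since the middle sum counts all linear maps $\F_q^a\to\F_q^s$ by their kernels.
Hence
\[
 H_U(t)=\sum_{N\le U}t^{\dim U-\dim N}h_N^*(t)=t^{\dim U}H_U(t^{-1}).\qedhere
\]
\end{proof}

\section{Deletion of independent blocks}\label{sec:blocks}
Now let $M$ be as in Theorem~A. Call a subspace \emph{empty} if it is zero or
lies in a block. Distinct blocks meet only in zero, so there are exactly $e_j$
empty $j$-subspaces.

When $q=2$, call $\langle x,y\rangle$ a \emph{secant} if $x$ and $y$ are
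nonzero vectors in different blocks. By independence, $x+y$ lies in no block.
The trace of a secant is therefore a single point, and the secant determines
$\{x,y\}$. For $q>2$ no subspace is called a secant. In either case there are
$\nu$ secants.

\begin{lemma}\label{lem:traces}
A nonzero subspace $T$ that is not spanned by its trace is empty or a secant.
\end{lemma}
\begin{proof}
Take a nonzero linear form $f$ on $T$ that vanishes on the trace. The affine
hyperplane $A=f^{-1}(1)$ spans $T$, and each of its vectors lies in a block. If
one block contains $A$, then $T$ is empty.

Otherwise pick $x,y\in A$ in different blocks $X,Y$. Let $z\in A$ be arbitrary,
and put $w=x+y-z\in A$. The nonzero vectors $x,y,z,w$ lie in at most four
blocks, whose sum is direct. Compare components in $x+y=z+w$. One of $z,w$ must
lie in $X$ and the other in $Y$, and then $\{z,w\}=\{x,y\}$. Hence $A=\{x,y\}$.
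Since $|A|=q^{\dim T-1}$, this forces $q=2$, and $T$ is a secant.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:traces}, each $T\le V$ is of exactly one of three kinds:
\begin{enumerate}
\item[(i)] $T$ is empty, and $h_T=t^{\dim T}$;
\item[(ii)] $T$ is a secant, and $h_T=-t$;
\item[(iii)] $T\ne0$ is spanned by its trace, and $\deg h_T<\frac12\dim T$.
\end{enumerate}
Since $R>2K\ge2$, the space $V$ is of the third kind. So $\rk M=R$ and
$h_V=(-1)^RQ_M$. M\"obius inversion in the subspace lattice now gives
\begin{equation}\label{eq:mobius}
 Q_M=\sum_{U\le V}(-1)^{\dim U}u_{R-\dim U}H_U.
\end{equation}

Fix $j\ge0$ and a subspace $U$ of dimension $d$. If $d<j$, then $[t^j]H_U=0$.
If $d\ge j$, put $i=\max(j,d-j)$, so that $[t^j]H_U=[t^i]H_U$ by
Lemma~\ref{lem:symmetry}. As $i\ge d/2$, subspaces of kind (iii) do not
contribute to $[t^i]H_U$. A secant $T\le U$ contributes only if $i=1$, which
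forces $d=2$, $U=T$ and $j=1$. Therefore
\[
 [t^j]H_U=\#\{\text{empty $i$-subspaces of }U\}
          -\ind_{j=1,\ U\text{ a secant}}.
\]
Each $i$-subspace lies in $g(R-i,d-i)$ subspaces of dimension $d$. Substitution
in \eqref{eq:mobius} yields
\[
 c_j=\sum_{d=j}^R(-1)^du_{R-d}\,g(R-i,d-i)\,e_i-\ind_{j=1}\,\nu u_{R-2},
 \qquad i=\max(j,d-j).
\]
Since $e_i=0$ for $i>K$, this vanishes for $j>K$.

Let $j\le K$. The terms with $d=b+j$ and $b>j$ form the sum over $b$ in
\eqref{eq:formula}. The other terms have $d=j+a$ with $0\le a\le j$, and $i=j$.
Put $y_a=u_{R-j-a}\,g(R-j-1,a)$, so that $y_{-1}=0$. By \eqref{eq:pascal} and
$u_{r+1}=q^ru_r$,
\[
 u_{R-j-a}\,g(R-j,a)=y_a+y_{a-1}.
\]
These terms therefore sum to $e_j\sum_{a=0}^j(-1)^{j+a}(y_a+y_{a-1})=e_jy_j$,
which is the first term of \eqref{eq:formula}.
\end{proof}

\section{Coefficients of prescribed magnitude}\label{sec:magnitudes}
Assume the hypotheses of Theorem~B, and put $m=\lfloor R/4\rfloor$. From
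\eqref{eq:admissible} we get $q^m\ge e_1\ge q^{K(K-1)}\ge q^{2K}$. Consequently
\begin{equation}\label{eq:room}
 m\ge2K,\qquad R\ge8K\ge24,\qquad e_1+\cdots+e_K\le2e_1\le2q^{R/4}.
\end{equation}

\subsection{Blocks on a twisted cubic}
Define integers $n_K,n_{K-1},\ldots,n_1$ successively by
\begin{equation}\label{eq:counts}
 e_j=\sum_{d=j}^Kg(d,j)\,n_d\qquad(1\le j\le K).
\end{equation}
They are nonnegative, by descending induction from $n_K=e_K$. Indeed, for
$j<d\le K$, every $j$-subspace of $\F_q^d$ lies in a $(j+1)$-subspace, so
$g(d,j)\le g(j+1,j)\,g(d,j+1)\le q^Kg(d,j+1)$. If $n_{j+1},\ldots,n_K\ge0$, it
follows that
\[
 e_j-n_j=\sum_{d>j}g(d,j)\,n_d\le q^Ke_{j+1}\le e_j.
\]

Take $V=\F_{q^m}^4\oplus\F_q^{R-4m}$, and fix an $\F_q$-basis
$\beta_1,\ldots,\beta_m$ of $\F_{q^m}$. Since $\sum_dn_d\le e_1\le q^m$, we may
choose disjoint sets $\Lambda_1,\ldots,\Lambda_K\subseteq\F_{q^m}$ with
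$|\Lambda_d|=n_d$. For $\alpha\in\Lambda_d$, define a $d$-dimensional
$\F_q$-subspace of the first summand by
\[
 W_\alpha=\bigl\{(x,\alpha x,\alpha^2x,\alpha^3x):
        x\in\langle\beta_1,\ldots,\beta_d\rangle_{\F_q}\bigr\}.
\]
By the Vandermonde determinant, any four or fewer of the vectors
$(1,\alpha,\alpha^2,\alpha^3)$ are independent over $\F_{q^m}$. So the
$W_\alpha$ form a block family, and by \eqref{eq:counts} its subspace counts
are the given $e_j$. Let $M$ be the matroid on the set $E$ of points outside
all blocks. It is simple and $\F_q$-representable, and it has
$(q^R-1)/(q-1)-e_1$ elements. By Theorem~A its rank is $R$.

\subsection{Connectivity and the leading term}

\begin{lemma}\label{lem:connected}
The matroid $M$ is $3$-connected.
\end{lemma}
\begin{proof}
If $f_1,f_2$ are independent linear forms on $V$, the solutions of $f_1=f_2=1$
represent $q^{R-2}$ distinct points outside $\ker f_1\cup\ker f_2$. Only
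$e_1<q^{R-2}$ points were deleted, so two hyperplanes cannot cover $E$. In any
partition $E=A\sqcup B$, one part therefore has rank $R$. As $M$ is simple,
\[
 \rk A+\rk B-R=\min(\rk A,\rk B)\ge\min(|A|,|B|,2).
\]
This excludes $1$-separations and $2$-separations.
\end{proof}

\begin{proof}[Proof of Theorem B]
Only the assertions about $Q_M$ remain. Put
\[
 z_j=q^{\binom R2-jR}=u_{R-2j}\,q^{j(R-2j-1)},\qquad
 \theta_j=\frac{g(R-j-1,j)}{q^{j(R-2j-1)}}.
\]
The first term of \eqref{eq:formula} is $\theta_je_jz_j$, and $1\le\theta_j<4$
by \eqref{eq:gauss}. For $j<b\le K$, the same bound and $2j+1<2K\le R/4$ give
\[
 u_{R-b-j}\,g(R-b,j)<4u_{R-2j-1}\,q^{j(R-2j-1)}
 =4q^{2j+1-R}z_j\le4q^{-3R/4}z_j.
\]
By \eqref{eq:room}, the sum over $b$ thus has absolute value at most
$8q^{-R/2}z_j$. The last term occurs only for $q=2$ and $j=1$, and then
$\nu u_{R-2}\le e_1^2q^{3-R}z_1\le8q^{-R/2}z_1$. Altogether,
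\begin{equation}\label{eq:estimate}
 \Bigl|\frac{c_j}{z_j}-\theta_je_j\Bigr|\le16q^{-R/2}<\frac12
 \qquad(0\le j\le K).
\end{equation}
Since $e_j\ge1$, this proves \eqref{eq:magnitude}. In particular
$c_0,\ldots,c_K$ are positive, and Theorem~A gives $\deg Q_M=K$. Finally, for
$0\le j<K$,
\[
 \frac{c_{j+1}}{c_j}<10q^{-R}\,\frac{e_{j+1}}{e_j}\le10q^{-3R/4}<1.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:example}
The blocks in the introductory example are independent by the same Vandermonde
argument. There $q=2$, $R=24$, $(e_1,e_2,e_3)=(70,7,1)$ and
$\nu=\binom{70}2-\binom72=2394$. Theorem~A gives
\begin{gather*}
 c_1=(70u_{22}-7u_{21})\,g(22,1)+u_{20}\,g(21,1)-2394u_{22},\\
 c_2=(7u_{20}-u_{19})\,g(21,2),\qquad c_3=u_{18}\,g(20,3),
\end{gather*}
and hence $\rho_2=0.816\ldots$.
\end{remark}

\section{Exact Tur\'an sign patterns}\label{sec:patterns}
We take the $e_j$ to be powers of $q$. The gaps between consecutive exponents
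will shrink at the indices in $S$ and grow at the others.

\subsection{Selected and unselected indices}

\begin{proof}[Proof of Theorem C]
Note that $K\ge3$. Put $\lambda=\lfloor R/(4K^2)\rfloor-1\ge7$. For $1\le j<K$,
define
\[
 \sigma_j=|\{i\in S:i>j\}|+|\{i\notin S:2\le i\le j\}|,
 \qquad s_j=K+\lambda\sigma_j,
\]
and set
\[
 e_0=e_K=1,\qquad e_j=q^{s_j+s_{j+1}+\cdots+s_{K-1}}\quad(1\le j<K).
\]
The two sets counted by $\sigma_j$ are disjoint subsets of $\{2,\ldots,K-1\}$.
Hence $K\le s_j\le(\lambda+1)K$, and
$s_1+\cdots+s_{K-1}\le(\lambda+1)K^2\le\lfloor R/4\rfloor$. So
\eqref{eq:admissible} holds. Let $M$ be the matroid of Theorem~B. Only the
claims about $\Delta_j$ and $\rho_j$ remain.

Write $r_j=e_j^2/(e_{j-1}e_{j+1})$. By \eqref{eq:magnitude},
\[
 r_j/100<\rho_j<100\,r_j\qquad(1\le j<K).
\]
For $j\ge2$ we have $r_j=q^{\lambda(\sigma_j-\sigma_{j-1})}$, which is
$q^{-\lambda}$ if $j\in S$ and $q^{\lambda}$ otherwise. Since
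$\sigma_1=|S|\ge1$, we also have $r_1\ge e_1/e_2\ge q^{K+\lambda}$. As
$q^\lambda\ge128$, it follows that
\[
 \rho_j<100\,q^{-\lambda}<1\quad(j\in S),\qquad
 \rho_j>q^{\lambda}/100>1\quad(j\notin S).
\]
These are the required signs. The limits follow because $\lambda\to\infty$ with
$R$.
\end{proof}

The proof gives $\rho_1>2^{10}/100>2$, so the family also satisfies the
first-index inequality $c_1^2>2c_0c_2$ of \cite[Corollary 8.1]{Bad}.

\subsection{Prescribed ratios}
The same estimate controls the values of the ratios.

\begin{corollary}
Fix $q$ and $K\ge3$. The vectors $(\rho_2,\ldots,\rho_{K-1})$ of the matroids
in Theorem~B are dense in $(0,\infty)^{K-2}$.
\end{corollary}
\begin{proof}
Any target vector has entries $x_j^2/(x_{j-1}x_{j+1})$ for suitable positive
reals $x_1,\ldots,x_K$. Put $\gamma_j=\prod_{i=1}^j(1-q^{-i})^{-1}$ and
$e_j=\lceil y^{K+1-j}x_j/\gamma_j\rceil$ for $1\le j\le K$. For large $y$, these
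integers satisfy \eqref{eq:admissible} with $R=4\lceil\log_qe_1\rceil$. As
$y\to\infty$ we have $R\to\infty$, so $\theta_j\to\gamma_j$ by
\eqref{eq:gauss}. Then \eqref{eq:estimate} gives $c_j\sim z_jy^{K+1-j}x_j$, and
$\rho_j\to x_j^2/(x_{j-1}x_{j+1})$ for $2\le j<K$.
\end{proof}

\section{Checks and scope}
No proof above depends on a machine computation. Formula \eqref{eq:formula} can
be compared with values obtained in other ways. Deleting one or two points from
the Fano plane gives $6+t$ and $4+t$, the polynomials of the graphic matroids
of $K_4$ and of $K_4$ minus an edge. The second case tests the term involving
$\nu$. A single block of dimension three in $\F_2^{10}$ gives
\[
 34705212702720+475418034176\,t+609014784\,t^2+89280\,t^3,
\]
in agreement with \cite[Section 3]{Bad}.

Our matroids differ from the chart deletions of \cite{Bad}. The locality and
composition formulas for charts in that paper are neither needed nor reproved
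here. We have not optimized the constant $32$, and the argument does not decide
whether $\Delta_1\ge0$ for every matroid.

\end{document}
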